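\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\rep}{rep}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathbb X}
\newcommand{\CH}{\mathcal H}
\newcommand{\CS}{\mathcal S}
\newcommand{\CV}{\mathcal V}
\newcommand{\CF}{\mathcal F}
\newcommand{\A}{\mathsf A}
\newcommand{\B}{\mathsf B}
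\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\eu}[1]{\langle #1\rangle}
\newcommand{\onto}{\twoheadrightarrow}

\begin{document}
\title[Horn conditions for rationality]{Horn conditions for rationality and quiver subrepresentations over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baldoni, Vergne and Walter characterized the Schubert varieties that contain a subrepresentation of every complex representation of a quiver. We determine the birational structure of the resulting intersection varieties: each is birational to the product of a projective space and a smooth projective variety with effective canonical class. We give necessary and sufficient conditions of Horn type for the intersection variety to be rational. Under these conditions the Schubert variety contains a subrepresentation of every representation over every field.
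\end{abstract}
\maketitle

\section{Introduction}
Fix a finite quiver $Q=(Q_0,Q_1)$, possibly with oriented cycles, and a family $\CV=(V_x)_{x\in Q_0}$ of complex vector spaces with dimension vector $n$. The space of representations and the Euler form are
\[
\CH_Q(\CV)=\CH_Q(n)=\bigoplus_{a:x\to y}\Hom(V_x,V_y),\qquad
\eu{\alpha,\beta}=\sum_x\alpha_x\beta_x-\sum_{a:x\to y}\alpha_x\beta_y .
\]
As in \cite{BVW}, we write $\alpha\le_Q n$ if every representation of dimension $n$ has a subrepresentation of dimension $\alpha$. We write $n\onto\beta$ if $n-\beta\le_Q n$. These relations can be decided by Schofield's inductive numerical test \cite{S92}.

\subsection{Schubert varieties and rationality}
Let $\CF$ be a family of complete flags in the spaces $V_x$, and let $\CS\subseteq\CV$ be a family of subspaces. The closure of the Borel orbit of $\CS$ is a Schubert variety $\Omega=\Omega(\CS,\CF)$ in a product of Grassmannians. For $v\in\CH_Q(\CV)$, the \emph{intersection variety} $\Omega_v$ consists of the subrepresentations of $v$ that lie in $\Omega$. One calls $\Omega$ \emph{$Q$-intersecting} if $\Omega_v\ne\emptyset$ for all $v$.

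The main theorem of Baldoni--Vergne--Walter \cite[Theorem~1.1]{BVW} characterizes this property by inductive Horn conditions. They also show that it is equivalent to the vanishing of $\Ext_\CF(v_0,v_1)$ on a dense open subset of $\CH_Q(\CS)\times\CH_Q(\CV/\CS)$. Here $\Ext_\CF(v_0,v_1)$ is the cokernel of the map $\Phi\mapsto\Phi v_0-v_1\Phi$, which goes from the families of filtration-preserving maps $\Phi_x\colon S_x\to V_x/S_x$ to $\bigoplus_{a:x\to y}\Hom(S_x,V_y/S_y)$.

This leaves open what kind of variety $\Omega_v$ is, and whether it has points when the ground field is not algebraically closed. Our main result addresses both questions. In its statement, rational and rationally connected varieties are understood to be nonempty and irreducible.

\begin{theorem}\label{thm:main}
Let $Q$ be any quiver and $\Omega=\Omega(\CS,\CF)$ any Schubert variety.
\begin{enumerate}[label=\textup{(\arabic*)}]
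\item If $\Omega$ is $Q$-intersecting and $v$ is general, then $\Omega_v$ is birational to $Y\times\PP^d$ for some $d\ge0$, where $Y$ is smooth and projective and every component of $Y$ carries a nonzero canonical form.
\item The following are equivalent:
\begin{enumerate}[label=\textup{(\Alph*)}]
\item $\Omega_v$ is rational for general $v$;
\item $\Omega_v$ is rationally connected for general $v$;
\item $\Ext_\CF(v_0,v_1)$ vanishes on a product $O_0\times O_1$ of dense open subsets $O_0\subseteq\CH_Q(\CS)$ and $O_1\subseteq\CH_Q(\CV/\CS)$.
\end{enumerate}
\item If these conditions hold, then over every field $\Bbbk$, and for every choice of flags over $\Bbbk$, every representation of dimension $n$ has a subrepresentation in $\Omega(\Bbbk)$.
\end{enumerate}
\end{theorem}

Thus $\Omega_v$ is nonempty when $\Ext$ vanishes on a dense open subset of the product, and rational when it vanishes on a product of dense open subsets. Part (1) shows that each component of $\Omega_v$ is either ruled or has positive geometric genus. Part (3) is a sufficient condition only: we do not decide when an irrational intersection variety has points over every field.

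\subsection{An inductive numerical criterion}
Condition (C) can be tested on dimension vectors. We state the test for an acyclic quiver and the full quiver Grassmannian $\Gr_\alpha(V)$ of $\alpha$-dimensional subrepresentations. Every quiver and every Schubert variety reduces to this case by the explicit construction in Section~\ref{sec:model}.

\begin{theorem}\label{thm:num}
Let $Q$ be acyclic and let $V$ be a general representation of dimension $\alpha+\beta$. Then $\Gr_\alpha(V)$ is rational if and only if
\begin{equation}\label{eq:horn}
\max_{x\in Q_0}\Bigl(t_x+u_x-\sum_{b:y\to x}t_y-\sum_{a:x\to y}u_y\Bigr)>0
\end{equation}
for all $t\le_Q\alpha$ and $\beta\onto u$ with $(t,u)\ne(0,0)$.
\end{theorem}

For comparison, $\Gr_\alpha(V)$ is nonempty if and only if $\eu{t,\beta}\ge0$ for all $t\le_Q\alpha$ \cite{S92}. We will see that the inequalities
\begin{equation}\label{eq:star}
\eu{t,\beta+t}>0\qquad\text{for all }0\ne t\le_Q\alpha
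\end{equation}
imply \eqref{eq:horn}; see Lemma~\ref{lem:star}.

\subsection{Example}
Consider the $r$-planes in $\C^N$, where $0<r<N$, that meet $m$ general subspaces of codimension $r$ nontrivially. The relevant quiver has $m$ arrows pointing to a central vertex, with $\alpha=(1,\dots,1;r)$ and $\beta=(N-r-1,\dots,N-r-1;N-r)$. Suppose that $0\neq t\le_Q\alpha$ has central entry $d$ and $j$ nonzero outer entries. Then $j\le d$ or $d=r$, and $\eu{t,\beta+t}=d(N-r+d-j)$. Hence \eqref{eq:star} holds if $m<N$. If $m\ge N$, then $(t,u)=(\alpha,\beta)$ violates \eqref{eq:horn}. The variety is therefore rational exactly when $m<N$.

\subsection{Earlier work and the method of proof}
The theorem of \cite{BVW} extends results of Schofield \cite{S92} and Belkale \cite{Bel}; see also Bertozzi--Reineke \cite{BR}. Crawley-Boevey \cite{CB96} treated algebraically closed fields of positive characteristic, and Fei \cite{Fei} recently computed characteristic numbers of varieties of flags of subrepresentations. Two special cases of our setting were studied before, and we claim no novelty for them. In dimension zero, rationality means that the subrepresentation is unique; see Derksen--Schofield--Weyman \cite{DSW} and, for Schubert calculus, Ressayre \cite{Res}. For rigid representations, condition (C) holds for all nonempty quiver Grassmannians, whose geometry was investigated by Cerulli Irelli--Esposito--Franzen--Reineke \cite{CEFR}.

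The main step of our proof is a dichotomy (Proposition~\ref{prop:dich}). Either the canonical bundle of $\Gr_\alpha(V)$ has a determinantal section, or $\Gr_\alpha(V)$ is birationally fibred over another quiver Grassmannian of $V$ with rational fibres. We prove it by moving a stability parameter through a finite set of semiorthogonal decompositions. This procedure is modelled on the minimal model program with scaling \cite{BCHM} and on the broken lines of \cite{GHKK}, but uses no result from either theory. Rationality of the fibres rests on Schofield's birational classification of quiver moduli \cite{S01}. We also use the diagonal argument of Ellingsrud--Str{\o}mme \cite{ES}, which was applied to quiver Grassmannians in \cite{CEFR}.

\subsection{Notation and conventions}
Until Section~\ref{sec:model}, the quiver $Q$ is acyclic. The ground field is $\C$ unless stated otherwise. In numerical expressions a representation stands for its dimension vector, so that $\eu{M,N}=\dim\Hom(M,N)-\dim\Ext(M,N)$. We write $M\perp N$ if both spaces vanish. Their dimensions for a general pair are denoted by $\hom$ and $\ext$. The standard basis of $\Z^{Q_0}$ is $(e_x)$. Since the category is hereditary, $\Ext(M,N)$ surjects onto $\Ext(M',N'')$ for every subrepresentation $M'$ of $M$ and quotient $N''$ of $N$. We use this without comment.

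\section{General representations}\label{sec:general}
Let $n=\alpha+\beta$. The variety $\X_\alpha(n)$ of pairs $S\subseteq V$, with $V\in\CH_Q(n)$ and $S\in\Gr_\alpha(V)$, is a vector bundle over a product of Grassmannians. At its general point, the pair $(S,V/S)$ is general. The differential of $\X_\alpha(n)\to\CH_Q(n)$ has cokernel $\Ext(S,V/S)$. Hence $\alpha\le_Q n$ if and only if $\ext(\alpha,\beta)=0$. By generic smoothness, every subrepresentation $S$ of a general $V$ satisfies $\Ext(S,V/S)=0$, and $\Gr_\alpha(V)$ is empty or smooth of pure dimension $\eu{\alpha,\beta}$.

We recall three facts. First, by \cite[Theorem~5.4]{S92},
\begin{equation}\label{eq:schofield}
\ext(\alpha,\beta)=\max_{t\le_Q\alpha}-\eu{t,\beta},\qquad
\hom(\alpha,\beta)=\max_{\alpha\onto\kappa}\eu{\kappa,\beta}=\max_{\kappa\le_Q\beta}\eu{\alpha,\kappa}.
\end{equation}
Second, if a general map between general representations of dimensions $\alpha$ and $\beta$ has kernel of dimension $t$ and cokernel of dimension $u$, then $\ext(\alpha,\beta)=-\eu{t,u}$ \cite[Theorem~5.2]{S92}. Third, a general representation is a direct sum of bricks (representations with endomorphism ring $\C$), with no extensions between different summands \cite{Kac}. The distinct dimension vectors $\delta_1,\dots,\delta_r$ of these summands can be ordered so that $\hom(\delta_i,\delta_j)=0$ for $i<j$ \cite{S92,DW02}.

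\begin{lemma}\label{lem:unique}
Consider a class of representations that is open in each representation space. Suppose that a general $S$ of dimension $\alpha$ has a largest quotient $S/S_0$ in this class, through which all others factor. Then $S/S_0$ is the only quotient of $S$ with its dimension vector, and the pair $(S_0,S/S_0)$ is general. The dual statement holds for subrepresentations.
\end{lemma}
\begin{proof}
Let $\gamma=\dim S_0$ for general $S$. The open subset of $\X_\gamma(\alpha)$ where the quotient belongs to the class has exactly one point over $S$. Since $\X_\gamma(\alpha)$ is irreducible, it maps birationally to $\CH_Q(\alpha)$.
\end{proof}

A brick without self-extensions is called \emph{exceptional}; it is determined by its dimension vector. An \emph{exceptional subcategory} $\A$ is the closure under kernels, cokernels and extensions of exceptional representations $E_1,\dots,E_r$ with $E_i\perp E_j$ for $i<j$. We use the following standard properties \cite{GL,S91,CB93}. The category $\A$ is equivalent to the category of representations of an acyclic quiver with $r$ vertices. The categories $\A^\perp=\{M:\A\perp M\}$ and ${}^\perp\A=\{M:M\perp\A\}$ are exceptional, and
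\[
{}^\perp(\A^\perp)=\A=({}^\perp\A)^\perp,\qquad \Z^{Q_0}=\Z\A\oplus\Z\A^\perp=\Z\A\oplus\Z\,{}^\perp\A .
\]
Here $\Z\A$ is the lattice spanned by the dimension vectors of objects of $\A$. In particular, membership in $\A$ is an open condition. It is defined over $\QQ$, since the dense orbit of an exceptional representation contains rational points.

The \emph{coordinates} of a vector in $\R\A$ are taken with respect to the simple objects of $\A$. The vector is \emph{positive} if all its coordinates are positive, and an object of $\A$ with positive dimension vector is called \emph{sincere}.

If $\Hom(\A,I)=0$, there is an exact sequence
\begin{equation}\label{eq:L}
0\to I\to LI\to C\to0,\qquad LI\in\A^\perp,\quad C\in\A .
\end{equation}
It is obtained by taking universal extensions by $E_1,\dots,E_r$ in turn, so it can be formed in families. It is unique up to unique isomorphism, because $\Hom(LI,M)=\Hom(I,M)$ for $M\in\A^\perp$.

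\section{Vanishing of Ext on a product of open sets}
\begin{definition}[Unlinked pair]
A pair $(\alpha,\beta)$ is \emph{unlinked} if there are dense open sets $O_0\subseteq\CH_Q(\alpha)$ and $O_1\subseteq\CH_Q(\beta)$ such that $\Ext(S,R)=0$ for all $S\in O_0$ and $R\in O_1$.
\end{definition}

\begin{proposition}\label{prop:link}
The pair $(\alpha,\beta)$ is unlinked if and only if there is no $(t,u)\ne(0,0)$ with $t\le_Q\alpha$, $\beta\onto u$, and
\begin{equation}\label{eq:link}
\eu{t,e_x}+\eu{e_x,u}\le0\qquad\text{for all }x\in Q_0 .
\end{equation}
\end{proposition}
The left side of \eqref{eq:link} is the expression in parentheses in \eqref{eq:horn}.
\begin{proof}
For representations $T$ and $U$, the trace pairing identifies $\Ext(T,U)^*$ with the space of families $\xi=(\xi_a\colon U_y\to T_x)_{a:x\to y}$ such that
\begin{equation}\label{eq:mesh}
U_x\xrightarrow{(U_a,\ \xi_b)}M_x:=\bigoplus_{a:x\to y}U_y\oplus\bigoplus_{b:y\to x}T_y\xrightarrow{(-\xi_a,\ T_b)}T_x
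\end{equation}
is a complex for every $x$. If $T$ and $U$ have dimensions $t$ and $u$, then \eqref{eq:link} says that $t_x+u_x\le\dim M_x$.

Suppose that $(\alpha,\beta)$ is not unlinked. Let $O_0$ be the dense open set of representations all of whose subrepresentations have dimension $\le_Q\alpha$, and define $O_1$ likewise. Choose $S\in O_0$, $R\in O_1$ and $0\ne\xi\in\Ext(S,R)^*$. Let $T\subseteq S$ be generated by the images of the $\xi_a$, and let $U$ be the quotient of $R$ by the largest subrepresentation killed by the $\xi_a$. Then $\xi$ gives complexes \eqref{eq:mesh} in which the first map is injective and the second is surjective. This proves \eqref{eq:link} for $t=\dim T$ and $u=\dim U$.

Conversely, let $(t,u)$ be as in the statement. Then $u\neq0$, for otherwise \eqref{eq:link} fails at a source of the support of $t$. Start with a general $T$ of dimension $t$, and visit the vertices in an order in which heads of arrows precede tails. When we reach $x$, the spaces $U_y$ and maps $\xi_a$ have been defined for all $a\colon x\to y$. So the second map of \eqref{eq:mesh} is known, and we choose the first map as a general embedding of a $u_x$-dimensional space into its kernel.

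The data at any stage include a representation of a reorientation of $Q$, with spaces $U_y$ at the visited vertices and $T_y$ at the others. The step at $x$ turns a sink into a source. The variety of complexes \eqref{eq:mesh} with injective first map and surjective second map is irreducible. As $t_x+u_x\le\dim M_x$, it dominates both $\Hom(U_x,M_x)$ and $\Hom(M_x,T_x)$. Thus the representation remains general after each step.

We obtain an irreducible family of triples $(T,U,\xi)$ that dominates both $\CH_Q(t)$ and $\CH_Q(u)$. Moreover $\xi\ne0$, as we see at the first vertex with $u_x\ne0$. Given dense open sets $O_0$ and $O_1$, we can therefore arrange that $T$ is a subrepresentation of some $S\in O_0$ and that $U$ is a quotient of some $R\in O_1$. Then $\Ext(S,R)$ surjects onto $\Ext(T,U)\ne0$.
\end{proof}

\begin{lemma}\label{lem:star}
If \eqref{eq:star} holds, then $(\alpha,\beta)$ is unlinked, and $\Ext(S,V)=0$ at a general point of $\X_\alpha(\alpha+\beta)$.
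\end{lemma}
\begin{proof}
Let $(t,u)$ be as in Proposition~\ref{prop:link}. Then $t\ne0$, for otherwise \eqref{eq:link} fails at a sink of the support of $u$. Summing \eqref{eq:link} with the weights $t_x+\beta_x-u_x\ge0$ gives $\eu{t,\beta+t}+\eu{\beta-u,u}\le0$. Since $\eu{\beta-u,u}\ge0$, this contradicts \eqref{eq:star}.

Next let $t\le_Q\alpha$ be the dimension of the kernel of a general map between general representations of dimensions $\alpha$ and $\alpha+\beta$. Then $0\le\ext(\alpha,\alpha+\beta)=-\eu{t,\beta+t}$, so $t=0$. Thus the open condition $\Ext(S,V)=0$ holds at some point of $\X_\alpha(\alpha+\beta)$.
\end{proof}

\begin{lemma}\label{lem:point}
If $\Gr_\alpha(V)$ is a point for general $V$ of dimension $\alpha+\beta$, then $(\alpha,\beta)$ is unlinked.
\end{lemma}
\begin{proof}
As $\eu{\alpha,\beta}=0$, the space $\Ext(S,R)$ is the cokernel of a square matrix. Let $f(S,R)$ be its determinant. By \cite{DSW}, the number of points of $\Gr_\alpha(V)$ is the dimension of the space of semi-invariants of weight $\eu{\alpha,\cdot}$ on $\CH_Q(\beta)$. This space contains all the functions $f(S,\cdot)$. Hence $f(S,R)=f_0(S)f_1(R)$ with $f_0,f_1\neq0$.
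\end{proof}

\section{Fibrations with rational fibres}
\begin{lemma}\label{lem:framed}
Let $W$ be a representation over a field $F$ of characteristic zero, and let $c$ be a dimension vector. Suppose that one of $\Hom(C,W)$ and $\Ext(C,W)$ vanishes for general $C$ of dimension $c$, and denote the other by $\Phi(C)$. Suppose that a general pair $(C,\eta)$ with $\eta\in\Phi(C)$ has no nontrivial automorphisms. Then the variety of isomorphism classes of general pairs is stably rational over $F$. It is rational if $F\supseteq\C$.
\end{lemma}
\begin{proof}
The pairs form a vector bundle over an open subset of $\CH_Q(c)$, and $\prod_x\GL(c_x)$ acts on it generically freely. Stable rationality of the quotient follows from Hilbert's Theorem~90.

Let $F\supseteq\C$. We use induction on $c$. A general $C$ is a direct sum $C_1\oplus C_2$ with $\Hom(C_1,C_2)=0$, where $C_2$ is the sum of all indecomposable summands of one dimension vector $\delta$. Let $m$ be their number. The subrepresentation $C_1$ is canonical, and $(C_1,\eta_1)$ has no nontrivial automorphisms, where $\eta_1$ is the restriction of $\eta$. By induction these pairs are classified by a rational variety, and we pass to its function field.

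For general $D$ of dimension $\delta$, put $\Psi(D)=\Phi(D)/\eta_1\Hom(D,C_1)$. It remains to classify the pairs $(C_2,\eta_2)$ with $\eta_2\in\Psi(C_2)$. The absence of automorphisms shows that $\Hom(D,C_1)$ injects into $\Phi(D)$ and that $\Psi(D)\ne0$. The dimension of $\Psi(D)$ is $\pm\eu{\delta,W}-\eu{\delta,C_1}$, so it equals $gr$ with $g=\gcd(\delta)$ and $r\ge1$.

If $D$ is exceptional, the pairs are classified by the Grassmannian of $m$-planes in $\Psi(D)$. Otherwise they are classified birationally by the $m$-th symmetric power of the variety $P$ of isomorphism classes of pairs $(D,\eta')$ with $0\ne\eta'\in\Psi(D)$. By \cite{Mat}, it suffices to show that $P$ is rational.

Schofield's reduction to matrix normal form \cite{S01} identifies dense open substacks of the stack of representations of dimension $\delta$ and of $[\Mat_g^{\,p}/\GL(g)]$, where $p=1-\eu{\delta,\delta}/g^2\ge1$. The identification respects the scalar automorphisms. Vector bundles of scalar weight one correspond, at the generic point, to modules over a central simple algebra, so they are generically determined by their rank. The same holds for weight $-1$. Hence $P$ is birational to $(\Mat_g^{\,p}\times\Mat_{g\times r})/\GL(g)$. The first vector is generically cyclic for the first matrix. Writing all the data in the resulting basis identifies an open subset of this quotient with an affine space.
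\end{proof}

\begin{definition}[Reduction]\label{def:red}
A \emph{reduction} of $(\alpha,\beta)$ consists of a dimension vector $\iota$ and an exceptional subcategory $\A$ such that:
\begin{enumerate}[label=(R\arabic*)]
\item a general representation of dimension $\alpha$ has exactly one quotient of dimension $\iota$;
\item $(\iota,\beta)$ is unlinked and $\eu{\iota,\beta}>0$;
\item there is a point $I\subseteq V$ of $\X_\iota(\iota+\beta)$ with $\Hom(\A,I)=0$ such that
\[
\Hom(C,P)=0=\Ext(K,P),
\]
where $K=LI$, $C=K/I$, and $P=(V\oplus K)/I$ is the pushout.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:red}
Let $\alpha\le_Q n=\alpha+\beta$, let $(\iota,\A)$ be a reduction of $(\alpha,\beta)$, and put $\gamma=\alpha-\iota$. Then $\X_\alpha(n)$ is birational over $\CH_Q(n)$ to $\X_\gamma(n)\times\PP^{\eu{\iota,\beta}}$. With $\QQ$ as ground field, $\X_\alpha(n)$ and $\X_\gamma(n)$ are stably birational over $\CH_Q(n)$. Moreover, $(\alpha,\beta)$ is unlinked if and only if $(\gamma,\iota+\beta)$ is unlinked.
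\end{proposition}
\begin{proof}
Let $V$ be the generic representation of dimension $\iota+\beta$, over the function field $F$ of $\CH_Q(\iota+\beta)$. By (R2), the variety $\Gr_\iota(V)$ is irreducible over $F$ of dimension $\eu{\iota,\beta}$. The conditions in (R3) hold on a nonempty open subset of it.

A point $I$ of this subset determines $C\in\A$, a class $\eta\in\Ext(C,V)$ with middle term $P$, an object $K\in\A^\perp$, and an embedding $\psi\colon K\to P$ with $\psi(K)+V=P$. Conversely, such data determine $I=\psi(K)\cap V$. By the uniqueness of \eqref{eq:L}, the two constructions are mutually inverse, and all conditions on the data are open.

The vanishing of $\Hom(C,P)$ implies that $\Hom(C,V)=0$ and that $\End(C)\to\Ext(C,V)$ is injective. So Lemma~\ref{lem:framed} applies to the pairs $(C,\eta)$. Over the function field of their classifying variety, it applies again to the pairs $(K,\psi)$, because $\Ext(K,P)=0$ and $\psi$ is injective. Hence $\Gr_\iota(V)$ is stably rational over $F$, and rational when the ground field is $\C$.

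Now consider the irreducible variety of flags of representations $S_0\subseteq S\subseteq V'$ of dimensions $\gamma,\alpha,n$. By (R1), it maps birationally to $\X_\alpha(n)$. Its fibres over $\X_\gamma(n)$ are the varieties $\Gr_\iota(V'/S_0)$, so its generic fibre is a base change of the variety just studied. This proves the first two assertions.

For the last one, note that $(\gamma,\iota)$ is unlinked by Lemma~\ref{lem:point}. Consider exact sequences
\[
0\to S_0\to S\to I\to0,\qquad 0\to I'\to R_0\to R\to0
\]
with $\dim S=\alpha$, $\dim I=\dim I'=\iota$ and $\dim R=\beta$. Since $\gamma\le_Q\alpha$ and $\iota\le_Q\iota+\beta$, a general choice of any one term of either sequence can be completed so that all three terms lie in prescribed dense open sets. We may thus assume that $\Ext(S_0,I')=0=\Ext(I,R)$. Then $\Ext(S,R)\cong\Ext(S_0,R)\cong\Ext(S_0,R_0)$, which gives the equivalence.
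\end{proof}

\section{Canonical forms}
Let $\alpha\le_Q\alpha+\beta$ and put $Z=\Gr_\alpha(V)$ for general $V$. The canonical class of $Z$ is governed by the linear function
\begin{equation}\label{eq:k}
k(\kappa)=\eu{\alpha,\kappa}+\eu{\kappa,\beta}.
\end{equation}

\begin{lemma}\label{lem:forms}
Suppose that there are dimension vectors $\ba$ and $\bb$ with
\begin{equation}\label{eq:cert}
\hom(\ba,\beta)=0=\hom(\alpha,\bb),\qquad k(e_x)\le\eu{\ba,e_x}+\eu{e_x,\bb}\quad\text{for all }x\in Q_0 .
\end{equation}
Then every component of $Z$ carries a nonzero canonical form.
\end{lemma}
\begin{proof}
Let $S$ and $R=V/S$ be the tautological families on $Z$. The line bundles $\lambda_x=\det S_x^*\cong\det R_x$ are globally generated. For two families of representations $M,N$, consider the bundle map
\[
d_{M,N}\colon\bigoplus_x\Hom(M_x,N_x)\to\bigoplus_{a:x\to y}\Hom(M_x,N_y)
\]
whose kernel at each point is $\Hom(M,N)$. Let $\Theta(M,N)$ be the determinant of the target tensored with the inverse determinant of the source. Adjunction gives $\omega_Z\cong\Theta(S,R)\cong\bigotimes_x\lambda_x^{-k(e_x)}$. For constant families $A$ and $B$ of dimensions $\ba$ and $\bb$, we have $\Theta(A,R)\cong\bigotimes_x\lambda_x^{-\eu{\ba,e_x}}$ and $\Theta(S,B)\cong\bigotimes_x\lambda_x^{-\eu{e_x,\bb}}$. So $\omega_Z$ is the product of these two line bundles and a globally generated one.

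Given a general point of any component of $Z$, we can choose $A$ and $B$ so that $d_{A,R}$ and $d_{S,B}$ are injective there. Their targets are globally generated. Wedging with global sections that give a basis of the cokernel at this point produces sections of $\Theta(A,R)$ and $\Theta(S,B)$ that do not vanish there.
\end{proof}

\begin{lemma}\label{lem:diag}
If $(\alpha,\beta)$ is unlinked and $Z$ carries a nonzero canonical form $\omega$, then $Z$ is a point.
\end{lemma}
\begin{proof}
Put $e=\dim Z$. There is a dense open set $Z^\circ\subseteq Z$ with $\Ext(S_1,V/S_2)=0$ for all $S_1,S_2\in Z^\circ$. Thus $\Hom(S_1,V/S_2)$ is a vector bundle of rank $e$ on $Z^\circ\times Z^\circ$, and the zero scheme of its tautological section is the diagonal. If $e=0$, it follows that $Z$ is a point.

Let $e>0$. The Chern classes of this bundle are polynomials in Chern classes pulled back from the two factors. So the class of the diagonal of $Z\times Z$ is a sum of products of algebraic cycles, plus a cycle supported outside $Z^\circ\times Z^\circ$. The form $p_1^*\omega\wedge p_2^*\bar\omega$ has integral zero over each of these, but not over the diagonal. This is a contradiction.
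\end{proof}

\section{A dichotomy}
This section is devoted to the following result.

\begin{proposition}\label{prop:dich}
For any $\alpha$ and $\beta$, at least one of the following holds: there are dimension vectors satisfying \eqref{eq:cert}; the pair $(\alpha,\beta)$ has a reduction; or the pair $(\beta,\alpha)$ has a reduction for the opposite quiver.
\end{proposition}

Throughout, $S$ and $R$ are general representations of dimensions $\alpha$ and $\beta$. Choose a linear function $h$ whose values $h(e_x)$ are positive and linearly independent over $\QQ$, and put $k_s=k-sh$, with $k$ as in \eqref{eq:k}. Then
\begin{equation}\label{eq:line}
\dim_\QQ(\QQ^{Q_0}\cap\ker k_s)\le1\qquad\text{for }s>0 .
\end{equation}
Indeed, otherwise a nonzero rational vector would be killed by both $k_s$ and $k$, hence by $h$.

\subsection{Frames}
For $\Sigma\subseteq Q_0$, let $\rep(\Sigma)$ be the category of representations supported on $\Sigma$. A \emph{frame} $(\Sigma,\A,\B)$ consists of an exceptional subcategory $\A\subseteq\rep(\Sigma)$ and $\B=\A^\perp\cap\rep(\Sigma)$. Write $\kappa=\kappa_\A+\kappa_\B$ according to $\R^\Sigma=\R\A\oplus\R\B$. There are unique vectors $\ba_s\in\R\A$ and $\bb_s\in\R\B$ with
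\begin{equation}\label{eq:ab}
\eu{\ba_s,\kappa}=k_s(\kappa_\A),\qquad\eu{\kappa,\bb_s}=k_s(\kappa_\B)\qquad(\kappa\in\R^\Sigma).
\end{equation}
Equivalently, $k_s=\eu{\ba_s,\cdot}+\eu{\cdot,\bb_s}$ on $\R^\Sigma$. The coordinates of $\ba_s$ are the values of $k_s$ on the indecomposable injectives of $\A$. Those of $\bb_s$ are its values on the indecomposable projectives of $\B$. So all coordinates increase strictly as $s$ decreases, and they are integers for $s=0$.

\begin{definition}[Valid frame]
A frame is \emph{valid} at $s\ge0$ if
\begin{enumerate}[label=(V\arabic*)]
\item the coordinates of $\ba_s$ and $\bb_s$ are nonnegative;
\item $k_s(e_x)\le\eu{\ba_s,e_x}+\eu{e_x,\bb_s}$ for all $x\notin\Sigma$;
\item $\eu{\kappa,\bb_s}\le0$ for all $\kappa$ supported on $\Sigma$ with $\alpha\onto\kappa$;
\item $\eu{\ba_s,\kappa}\le0$ for all $\kappa$ supported on $\Sigma$ with $\kappa\le_Q\beta$.
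\end{enumerate}
The set of such $s$ is a closed interval. The frame is \emph{proper} if this interval has nonempty interior.
\end{definition}

The frame with $\Sigma=\emptyset$ is valid for large $s$, hence proper. Passing to dual representations of the opposite quiver exchanges $\alpha$ with $\beta$, $\A$ with $\B$, and (V3) with (V4).

If $M$ is a subrepresentation of an object of $\A$, then $\Ext(M,\B)=0$. Given (V1), it follows that
\begin{equation}\label{eq:sub}
\eu{M,\bb_s}\ge0,\quad\text{and if $\bb_s$ is positive, equality holds only for $M\in\A$.}
\end{equation}
Dually, $\eu{\ba_s,M}\ge0$ for every quotient $M$ of an object of $\B$.

\begin{lemma}\label{lem:frames}
Let a frame be valid at $s$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Conditions \textup{(V3)} and \textup{(V4)} hold without the restriction on the support.
\item If $\ba_s$ is positive, there is a sincere $M\in\A$ with $\Hom(M,R)=0$.
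\item If $\ba_s$ and $\bb_s$ are positive, then $S$ has a sincere quotient in $\A$, and $R$ has a sincere subrepresentation in $\B$.
\end{enumerate}
In particular, there are only finitely many proper frames.
\end{lemma}
\begin{proof}
The vectors $\ba\in\R\A$ with nonnegative coordinates that satisfy (V4) form a rational polyhedral cone, in which rational points are dense. Let $\ba$ be an integral point, and let $M\in\A$ be general of dimension $\ba$. The largest subrepresentation $R_\Sigma$ of $R$ supported on $\Sigma$ is general by Lemma~\ref{lem:unique}. So \eqref{eq:schofield} gives $\Hom(M,R)=\Hom(M,R_\Sigma)=0$. This proves (ii). Applying \eqref{eq:schofield} again, together with duality, proves (i).

For (iii), take $M$ as in (ii). Every nonzero injective of $\A$ receives a nonzero map from $M$, and the cokernel is again injective. Thus every indecomposable injective $N$ of $\A$ is filtered by quotients of $M$. It follows that $\Hom(N,R)=0$, and so $\eu{\alpha,N}\ge k(N)\ge k_s(N)>0$. Choose a nonzero map $S\to N$ for each $N$. The image of $S\to\bigoplus N$ lies in $\A$ by (V3) and \eqref{eq:sub}. It maps nontrivially to each $N$, so it is sincere. The assertion about $R$ is dual.

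A proper frame satisfies the hypothesis of (iii) for some $s$. Hence the simple objects of $\A$ have dimension at most $\alpha$, which leaves finitely many possibilities.
\end{proof}

\subsection{The last wall}
From now on, let $s\ge0$ be the smallest number at which some proper frame is valid, and fix such a frame. The vectors $\ba_s$ and $\bb_s$ are positive, since the frame is also valid at a larger number. If $s=0$, then $\ba_0$ and $\bb_0$ satisfy \eqref{eq:cert} by Lemma~\ref{lem:frames}(i) and \eqref{eq:schofield}. We therefore assume that $s>0$. Then no frame is valid both at $s$ and just below $s$.

\begin{lemma}\label{lem:wall}
Up to duality, there is a frame valid at $s$, with $\ba_s$ positive, such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item \textup{(V3)} fails just below $s$;
\item $\ell:=\QQ^{Q_0}\cap\ker k_s$ is a line contained in $\QQ\B$, and all inequalities \textup{(V2)} are strict;
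\item $\bb_s$ is positive, or $\ell$ contains the dimension vector of an exceptional representation.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that (V2) is an equality at a vertex $x$. Put $\Sigma'=\Sigma\cup\{x\}$ and $\B'=\A^\perp\cap\rep(\Sigma')$. The category $\B'\cap{}^\perp\B$ is generated by one exceptional representation $E$, and $E_x\ne0$. We have $k_s(E)=\eu{\ba_s,E}+\eu{E,\bb_s}=0$. By \eqref{eq:line}, there is at most one such $x$.

If $x$ exists, the frame $(\Sigma',\A,\B')$ has the same vectors $\ba_s$ and $\bb_s$, and it is valid at $s$ by Lemma~\ref{lem:frames}(i). It satisfies (ii) and (iii). Conditions (V1) and (V2) persist just below $s$. So does (V4), because an equality there forces $\kappa_\A\in\ell$, hence $\kappa_\A=0$. Thus (V3) must fail.

If no such $x$ exists, then (V3) or (V4) fails just below $s$ for the original frame, and by duality we may take it to be (V3). The offending $\kappa$ satisfies $\kappa_\B\ne0$ and $k_s(\kappa_\B)=0$, which gives (ii).
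\end{proof}

Fix such a frame and put $\theta=\eu{\cdot,\bb_s}$. Call $M\in\rep(\Sigma)$ \emph{semistable} if $\theta(M)=0$ and $\theta\ge0$ on all its subrepresentations. Semistable representations are closed under kernels, cokernels and extensions. By \eqref{eq:sub}, they include the objects of $\A$.

By (V4), the subrepresentations of $R$ in $\rep(\Sigma)$ on which $\eu{\ba_s,\cdot}$ vanishes are closed under sums. Let $\bar R$ be the largest one. Similarly, let $\bar S$ be the largest quotient of $S$ in $\rep(\Sigma)$ with $\theta=0$. Let $I=S/S_0$ be the largest quotient of $S$ in $\rep(\Sigma)$ with $\theta(I)=0$ and $\Hom(\A,I)=0$. By (V3), $\bar S$ and $I$ are semistable. By Lemma~\ref{lem:unique}, each of $\bar R$, $\bar S$ and $I$ is general, and $\iota=\dim I$ satisfies (R1). Put $K=LI$ and $C=K/I$. Then $K$ is a semistable object of $\B$, so $\dim K\in\ell$.

\begin{lemma}\label{lem:positive}
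We have $I\ne0$, $\bar R\in\B$, $\Hom(\B,R/\bar R)=0$ and $\Hom(C,R)=0$. Moreover,
\begin{equation}\label{eq:positive}
\eu{M,\bar R}+\eu{K,M}>0
\end{equation}
for every nonzero $M\in\B$ on all of whose subrepresentations $\theta$ is nonnegative.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:wall}(i), $S$ has a semistable quotient $S''$ with $\eu{S'',\bb_{s'}}>0$ for $s'<s$. Hence $\Hom(S'',\B)\ne0$. Dividing $S''$ by the image of an object of $\A$ preserves both semistability and this nonvanishing. Repeating this operation shows that $I\ne0$.

By \eqref{eq:ab} and Lemma~\ref{lem:wall}(ii), we have $\dim\bar R\in\QQ\B$. So $\Hom(N,\bar R)$ and $\Ext(N,\bar R)$ have the same dimension for every $N\in\A$. Consequently the property $N\perp\bar R$ passes to subobjects and quotients in $\A$. It holds for a sincere object by Lemma~\ref{lem:frames}(ii), and thus $\bar R\in\B$.

The function $\eu{\ba_s,\cdot}$ is nonnegative on quotients of objects of $\B$. So the maximality of $\bar R$ gives $\Hom(\B,R/\bar R)=0$. Since $C$ is a quotient of $K$ and lies in $\A$, it has no nonzero map to $R/\bar R$ or to $\bar R$.

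Finally, let $M$ be as in the statement. A nonzero map $S_0\to M$ would give a quotient of $S$ that is an extension of $I$ by a nonzero subrepresentation of $M$. By (V3), this contradicts the maximality of $I$. Hence $\eu{\alpha,M}\le\eu{I,M}=\eu{K,M}$. Likewise $\eu{M,\beta}\le\eu{M,\bar R}$. So the left side of \eqref{eq:positive} is at least $k(M)=sh(M)+\theta(M)>0$.
\end{proof}

We will show that $(\iota,\A)$ is a reduction. For any extension $V$ of $R$ by $I$, the pushout $P$ is an extension of $R$ by $K$, so that $\Hom(C,P)=0$. It remains to prove (R2), and to find an extension with $\Ext(K,P)=0$. There are two cases.

\subsection{The case $\eu{K,K}>0$}
The composition factors of $K$ in the category of semistable objects of $\B$ are bricks with dimension vectors in $\ell$. The Euler form is positive definite on $\ell$, so they are all isomorphic to one exceptional representation $E$, and $K=E^{\oplus m}$. If $E'\subset E$ is a proper nonzero subobject in $\B$, then $\Hom(E,E')=0$, and \eqref{eq:positive} gives
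\begin{equation}\label{eq:Esub}
\eu{E',\bar R}>0 .
\end{equation}

We claim that also $\eu{E,\bar R}>0$. Suppose not. Then $\eu{E'',\bar R}\le0$ for every quotient $E''$ of $E$ in $\B$. Applying \eqref{eq:schofield} in $\B$, we get $\Hom(E,\bar R)=0$. Consider the frame $(\Sigma,\A',\B')$, where $\A'$ is generated by $\A$ and $E$, and $\B'=\B\cap E^\perp$.

Since $E$ is semistable, $\bb_s$ lies in the rational polyhedral cone of vectors $\bb\in\R\B$ with nonnegative coordinates such that $\eu{E,\bb}=0$ and $\eu{\cdot,\bb}\le0$ on the quotients of $E$. If $\bb$ is an integral point of this cone, a general representation of dimension $\bb$ lies in $\B'$, by \eqref{eq:schofield}. So $\bb_s$ belongs to $\R\B'$ and has nonnegative coordinates there. The new frame therefore has the same vectors at $s$, and is valid at $s$.

Let $s'<s$ be close to $s$. Conditions (V1) and (V2) persist, and so do the strict inequalities in (V3) and (V4). If $\kappa$ gives equality in (V3) at $s$, then $\kappa_\B\in\ell$. Thus $\kappa\in\R\A'$, and equality persists. If $\kappa$ gives equality in (V4), it is the dimension vector of a subrepresentation of $\bar R$, and $\kappa_\A=0$. Its component in $\R\A'$ is then $\eu{E,\kappa}\dim E$. Here $\eu{E,\kappa}\le0$ and $k_{s'}(E)>0$, so (V4) holds at $s'$ by \eqref{eq:ab}. The new frame is valid at $s'$, contrary to the choice of $s$. This proves the claim.

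By the claim, \eqref{eq:Esub}, and \eqref{eq:schofield} in $\B$, we have $\Ext(E,\bar R)=0$. Moreover, every nonzero subobject of $E$ in $\B$ maps nontrivially to $\bar R$, so $E$ is filtered by subrepresentations of $\bar R$. Since $\Ext(\bar R,R/\bar R)=0$, we get $\Ext(E,R/\bar R)=0$. Hence $\Ext(E,R)=0$.

A general representation of dimension $\iota$ embeds in the fixed representation $E^{\oplus m}$, so $(\iota,\beta)$ is unlinked. Also $\Hom(I,\bar R)=\Hom(K,\bar R)\ne0$, so $\eu{\iota,\beta}>0$. Finally, $\Ext(K,K)=0=\Ext(K,R)$ gives $\Ext(K,P)=0$. Thus $(\iota,\A)$ is a reduction.

\subsection{The case $\eu{K,K}\le0$}
Here $\bb_s$ is positive by Lemma~\ref{lem:wall}(iii). By \eqref{eq:sub}, the category $\A$ is closed under subobjects and quotients inside the category of semistable representations. It follows that the kernel of $\bar S\to I$ lies in $\A$, and that there is a smallest $J\subseteq\bar S$ with $\bar S/J\in\A$. The representation $J$ is semistable, it is general by Lemma~\ref{lem:unique}, and $\Hom(J,\A)=0$. The natural map $J\to K$ has kernel and cokernel in $\A$.

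By Lemma~\ref{lem:frames}(iii), $\bar S/J$ is sincere in $\A$. The function $\eu{J,\cdot}$ is nonpositive on the simple objects of $\A$, and it vanishes on $\bar S/J$ because $\Ext(J,\bar S/J)=0$. So it vanishes on each simple object. The same argument applies to the sincere object $\bar R$ of $\B$. We conclude that
\begin{equation}\label{eq:perp}
J\perp\A,\qquad \B\perp R/\bar R .
\end{equation}

In particular $\eu{J,J}=\eu{K,K}\le0$. The indecomposable summands of $J$ are semistable and lie in ${}^\perp\A$. The projection $\kappa\mapsto\kappa_\B$ is injective on the span of their dimension vectors and sends it into $\ell$, so these vectors are proportional. The summands are bricks with no extensions between different ones, and their Euler pairings are nonpositive. Hence there are no maps between different summands, and $\End(J)$ has no nonzero nilpotent elements.

We claim that
\begin{equation}\label{eq:J}
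\eu{J',\bar R}+\eu{J',J'}>0\qquad\text{for all }0\ne J'\subseteq J .
\end{equation}
If $J'\in\A$, then the first term vanishes, and the second is positive since $\Ext(J',J')=0$ by \eqref{eq:perp}. Otherwise, let $J'_0$ be the largest subrepresentation of $J'$ that lies in $\A$. As $J/J'_0$ is semistable, the image of any map from an object of $\A$ to it lies in $\A$. So $\Hom(\A,J'/J'_0)=0$, and we can form $M=L(J'/J'_0)$. This is an extension of an object of $\A$ by a nonzero subrepresentation of a semistable one, so \eqref{eq:positive} applies to it. We have $\eu{M,\bar R}=\eu{J',\bar R}$ and
\[
\eu{K,M}=\eu{J,M}=\eu{J,J'}\le\eu{J',J'} .
\]
The last step holds because a nonzero map $J/J'\to J'$ would give a nilpotent endomorphism of $J$. This proves \eqref{eq:J}.

Lemma~\ref{lem:star} now applies to the pair $(\dim J,\dim\bar R)$. By its first assertion, $\Ext(K,\bar R)=\Ext(J,\bar R)$ vanishes for all $(S,R)$ in a product of dense open sets. By \eqref{eq:perp}, so do $\Ext(K,R)$ and $\Ext(I,R)$. Hence $(\iota,\beta)$ is unlinked. Taking $J'=J$ in \eqref{eq:J} gives $\eu{I,\bar R}=\eu{J,\bar R}>0$, so $\Hom(I,R)\neq0$ and $\eu{\iota,\beta}>0$. This proves (R2).

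By the second assertion of Lemma~\ref{lem:star}, some class in $\Ext(\bar R,J)$ has a middle term $P_1$ with $\Ext(J,P_1)=0$. Push this class forward to $\Ext(\bar R,I)$, and lift the result to a class in $\Ext(R,I)$ with middle term $V$. The associated $P$ contains the pushout $P_2$ of $P_1$ along $J\to K$, and $P/P_2=R/\bar R$. The maps $J\to K$ and $P_1\to P_2$ have kernels and cokernels in $\A$, and $P_2\in\B$. Using \eqref{eq:perp}, we obtain
\[
\Ext(K,P_2)=\Ext(J,P_2)=\Ext(J,P_1)=0,\qquad\Ext(K,P/P_2)=0 .
\]
Thus $\Ext(K,P)=0$, and $(\iota,\A)$ is a reduction. This completes the proof of Proposition~\ref{prop:dich}.\qed

\section{Proof of the main theorem}
\subsection{Acyclic quivers}
\begin{theorem}\label{thm:acyclic}
Let $Q$ be acyclic and $\alpha\le_Q n$. Then there are $\gamma\le_Q n$ and $d\ge0$ such that, for general $V$ of dimension $n$:
\begin{enumerate}[label=\textup{(\roman*)}]
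\item $\Gr_\alpha(V)$ is birational to $\Gr_\gamma(V)\times\PP^d$;
\item every component of $\Gr_\gamma(V)$ carries a nonzero canonical form;
\item $\Gr_\gamma(V)$ is a point if and only if $(\alpha,n-\alpha)$ is unlinked.
\end{enumerate}
If $(\alpha,n-\alpha)$ is unlinked, then every representation of dimension $n$ over any field has a subrepresentation of dimension $\alpha$.
\end{theorem}
\begin{proof}
Apply Proposition~\ref{prop:red}, or its dual, as long as a reduction exists. Each step lowers the dimension of the quiver Grassmannian, so the process ends at some $\gamma\le_Q n$, and (i) holds. Proposition~\ref{prop:dich} and Lemma~\ref{lem:forms} give (ii). The pair $(\alpha,n-\alpha)$ is unlinked if and only if $(\gamma,n-\gamma)$ is, so (iii) follows from Lemmas~\ref{lem:point} and~\ref{lem:diag}.

In the unlinked case, Proposition~\ref{prop:red} also shows that the generic fibre of $\X_\alpha(n)\to\CH_Q(n)$ is stably rational over $F=\QQ(\CH_Q(n))$. So it has an $F$-point. We conclude by the Lang--Nishimura specialization argument. A representation over a field $\Bbbk$ determines a point of the affine space $\CH_Q(n)$ over $\Z$. The local ring at this point is regular, so it is dominated by a valuation ring of $F$ with the same residue field. The scheme $\X_\alpha(n)$ is defined over $\Z$ and is proper over $\CH_Q(n)$. Hence the $F$-point specializes to a subrepresentation over $\Bbbk$.
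\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:num}]
By Proposition~\ref{prop:link}, the inequalities \eqref{eq:horn} say that $(\alpha,\beta)$ is unlinked. If so, then $\alpha\le_Q\alpha+\beta$, and $\Gr_\alpha(V)$ is rational by Theorem~\ref{thm:acyclic}. Conversely, suppose that $\Gr_\alpha(V)$ is rational, or merely rationally connected. Then $\Gr_\gamma(V)$ is rationally connected and has a nonzero canonical form, so it is a point. Hence $(\alpha,\beta)$ is unlinked.
\end{proof}

\subsection{Schubert varieties and oriented cycles}\label{sec:model}
Now let $Q$ be arbitrary and $\Omega=\Omega(\CS,\CF)$. We first form the augmented quiver $\tilde Q$ of Derksen--Weyman \cite{DW00}, as in \cite[Section~7.2]{BVW}. It is obtained by attaching to each vertex $x$ an arm $(x,1)\to\dots\to(x,n_x)=x$. Put
\[
\tilde n_{x,i}=i,\qquad\tilde\alpha_{x,i}=\dim(S_x\cap F_x(i)).
\]
Next we split each vertex $z$ of $\tilde Q$ into two vertices $z^-$ and $z^+$, replace each arrow $z\to z'$ by an arrow $z^-\to z'^+$, and add one arrow $z^-\to z^+$ for each $z$. The resulting quiver $Q^\sharp$ is acyclic. Define $n^\sharp_{z^\pm}=\tilde n_z$ and $\alpha^\sharp_{z^\pm}=\tilde\alpha_z$, and put $\beta^\sharp=n^\sharp-\alpha^\sharp$.

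A filtered representation $v$ of $Q$ gives a representation $v^\sharp$ of $Q^\sharp$: we put the filtrations on the arms and identity maps on the added arrows. The vectors $n^\sharp$, $\alpha^\sharp$ and $\beta^\sharp$ are nondecreasing along the arms. So general representations of these dimensions are isomorphic to those coming from general points of $\CH_Q(\CV)$, $\CH_Q(\CS)$ and $\CH_Q(\CV/\CS)$, respectively.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The maps $v_0^\sharp\to v_1^\sharp$ are exactly the filtration-preserving homomorphisms $v_0\to v_1$. Moreover,
\[
\eu{\alpha^\sharp,\beta^\sharp}=\sum_{x,i}(\tilde\alpha_{x,i}-\tilde\alpha_{x,i-1})(i-\tilde\alpha_{x,i})-\sum_{a:x\to y}\dim\Hom(S_x,V_y/S_y),
\]
and the first sum is the dimension of the space of filtration-preserving maps $\CS\to\CV/\CS$. Hence $\Ext(v_0^\sharp,v_1^\sharp)$ and $\Ext_\CF(v_0,v_1)$ have the same dimension. The open sets in (C) may be taken invariant under isomorphism, so (C) says exactly that $(\alpha^\sharp,\beta^\sharp)$ is unlinked.

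A point of $\Gr_{\alpha^\sharp}(v^\sharp)$ is a subrepresentation $(T_x)$ of $v$, together with chains $T_{x,1}\subseteq\dots\subseteq T_{x,n_x}=T_x$ such that $T_{x,i}\subseteq F_x(i)$ and $\dim T_{x,i}=\tilde\alpha_{x,i}$. The variety of all such chains is a tower of Grassmann bundles. It maps onto $\Omega$, isomorphically over the open Schubert cell. The corresponding incidence varieties are vector bundles over these two varieties, so they are birational over $\CH_Q(\CV)$. Thus $\Gr_{\alpha^\sharp}(v^\sharp)\to\Omega_v$ is birational for general $v$.

Part (1) now follows from Theorem~\ref{thm:acyclic}, and part (2) from the proof of Theorem~\ref{thm:num}. For part (3), apply the last assertion of Theorem~\ref{thm:acyclic} to $v^\sharp$, formed over $\Bbbk$. The resulting subrepresentation of $v$ satisfies $\dim(T_x\cap F_x(i))\ge\tilde\alpha_{x,i}$ for all $x$ and $i$, so it lies in $\Omega(\Bbbk)$.
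\end{proof}

In particular, the equivalent conditions of Theorem~\ref{thm:main} hold if and only if $(\alpha^\sharp,\beta^\sharp)$ satisfies the inequalities \eqref{eq:horn} for $Q^\sharp$.

\end{document}
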